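# Chameleon Field with Arbitrary Ratra–Peebles Index, Confined Between Two Parallel Plates of Finite Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the chameleon field between two parallel plates in a gas for every Ratra–Peebles index $n>0$. For infinite plates of finite and possibly unequal densities we give an exact series solution, convergent at every separation $L$ and every coupling constant $\beta$. For impenetrable plates of finite size we describe the field in the gap, at its rim and outside, with proved error bounds. We show that the force is the planar pressure times the area, plus a universal perimeter term, plus an $L$-independent term due to the exterior field, up to a remainder smaller than all three. For plates of size $R$ the relative correction to the planar force is $O(L/R)$ if $n>2$. It is of order $(L/R)\ln(R/L)$ if $n=2$, and of order $(L/R)^{2n/(n+2)}$ for isolated symmetric plates if $n<2$. For discs we also obtain an explicit lower bound on the force, valid at every separation.

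## I. Introduction

The chameleon is a scalar field that evades fifth-force tests by becoming heavy in dense matter [1]. Two laboratory searches for it use parallel plates. The qBounce experiments measure neutron levels between mirrors [2], and CANNEX is designed to measure the force between plates while the surrounding gas density is varied [3].

For infinite plates the problem reduces to a quadrature [3–5]. In vacuum this has been evaluated for general $n$ above one plate [6] and between two [7,8], and unequal plates were studied in [9]. For a non-zero gas density and $n=1$, Ivanov et al. [10] proposed a solution in Jacobian elliptic functions. Briddon and Pitschmann [11] recently corrected that solution and extended it to any number of planar layers, again for $n=1$. Finite bodies have been treated by piecewise planar or proximity approximations [4,8,12] and numerically [8,13]. We know of no result that controls the error made by applying the planar solution to finite plates.

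In this paper we remove both the restriction to $n=1$ and the restriction to infinite plates. Our main result concerns two impenetrable plates with a common face $D$ of area $|D|$ and perimeter $|\partial D|$. In units $\hbar=c=\Lambda=1$, where $\Lambda$ is the scale of the potential, their attraction as $L\to0$ is

$$
F=P(L)\,|D|+F_0+|\partial D|\Big(\gamma_nL^{\frac{2-n}{2+n}}+\frac{\delta_{n,2}}{\sqrt2}\ln\frac1L\Big)+O\Big(L^{\frac{n+4}{(n+2)^2}}\Big). \tag{1}
$$

Here $P(L)$ is the exact planar pressure, $\gamma_n$ depends only on $n$, and $F_0$ is determined by the same apparatus with its gap filled.

In Section II we collect the properties of the field equation that we need. In Sections III and IV we solve the planar problem. In Section V we construct the profile at the rim, and in Section VI we estimate the field of finite plates. In Section VII we prove Eq. (1). In Section VIII we show that $F_0>0$ for isolated symmetric plates and $\gamma_n<0$ when $n<2$, and we illustrate the size of the effect. Section IX discusses the results.

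## II. Equation of motion for chameleon field in arbitrary geometry

In a gas of density $\rho$ the effective potential is $U(\phi)=\phi^{-n}+a\phi$, with $a=\beta\rho/M_{\rm Pl}\ge0$. A static field $\phi>0$ obeys

$$
-\Delta\phi=G(\phi)-a,\qquad G(\phi)=n\phi^{-n-1}. \tag{2}
$$

The minimum of $U$ lies at $\phi_{\rm v}=(n/a)^{1/(n+1)}$. We write $U_{\rm v}=U(\phi_{\rm v})$, $m^2=U''(\phi_{\rm v})$ and $W=U-U_{\rm v}$. For $a=0$ we set $\phi_{\rm v}=\infty$ and $U_{\rm v}=0$.

A wall is *impenetrable* if $\phi=0$ on it. This is the limit used for the numerical values in [10]. In vacuum the field at distance $x$ from one such wall is $Ax^p$ [6], where

$$
p=\frac2{n+2},\qquad A^{n+2}=\frac2{p^2}.
$$

We shall often use $np=2-2p$ and $(n+1)p=2-p$. The letters $C,c$ denote positive constants that may depend on $n$, $a$ and the apparatus, but not on $L$.

Equation (2) is a singular elliptic equation of the type studied in [14,15]. We need four consequences of standard elliptic theory [16].

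**Comparison.** Since $G$ decreases, a subsolution minus a supersolution is subharmonic wherever it is positive. It is therefore non-positive if it is so on the boundary and at infinity. In a strip, half-plane or half-space, sublinear growth at infinity suffices (Phragmén–Lindelöf).

It follows that the modulus of the difference of two solutions is subharmonic. Solutions vanishing on the walls are unique and increase with the domain. We may use as a supersolution a solution plus a non-negative harmonic function, or the minimum of two supersolutions.

**Pointwise bounds.** Let $d$ be the distance to the walls. In a ball of radius $d\le1$ the function $cd^p(1-|X|^2/d^2)$ is a subsolution for small $c$. Hence

$$
\phi\ge c\,\min(d,1)^p, \tag{3}
$$

and $\phi\ge cd^p$ for all $d$ if $a=0$.

If $a>0$, comparison gives $\phi\le\phi_{\rm v}$, and then $\Delta(\phi_{\rm v}-\phi)\ge m^2(\phi_{\rm v}-\phi)$. Comparing with the radial solution of the linear equation in a ball, we get

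$$
0\le\phi_{\rm v}-\phi\le\phi_{\rm v}\,\frac{md}{\sinh md}. \tag{4}
$$

In a bounded chamber we also have $\phi\le A(\text{diameter})^p$. We denote by $\phi_*$ either this upper bound or $\phi_{\rm v}$.

**Existence.** In a bounded Lipschitz domain, impose a small boundary value $\epsilon>0$. Monotone iteration gives a solution between $\epsilon$ and $\epsilon+G(\epsilon)w$, where $-\Delta w=1$ and $w=0$ on the boundary. Two such solutions differ by at most $|\epsilon-\epsilon'|$. They therefore converge uniformly as $\epsilon\to0$, and the limit is positive by Eq. (3).

Outside a compact body, with $a>0$, we take the increasing limit of solutions in large balls. It vanishes on the body, because its difference from any one of these solutions is bounded and subharmonic, with a harmonic majorant vanishing there. It tends to $\phi_{\rm v}$ at infinity by Eq. (4).

**Gradients.** At the centre of a ball of radius $r$,

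$$
|\nabla u|\le C\big(r^{-1}\sup|u|+r\sup|\Delta u|\big). \tag{5}
$$

If $u,w\ge cr^p$ on the ball, then $|G(u)-G(w)|\le Cr^{-2}|u-w|$. For two such solutions Eq. (5) gives $|\nabla(u-w)|\le Cr^{-1}\sup|u-w|$.

## III. Solution to equation of motion between two infinite plates for arbitrary index

A planar solution has the first integral $\frac12\phi'^2=U(\phi)-E$. Section IV shows that the relevant case is $E>U_{\rm v}$ and $\phi<\phi_{\rm v}$. On this range $U$ is decreasing, and we begin by inverting it.

The variable $\xi=a\phi/U$ satisfies $\xi=aU^{-1-1/n}(1-\xi)^{-1/n}$. Lagrange inversion gives

$$
\phi=\sum_{k\ge0}c_ka^kU^{-\nu_k},\qquad
\nu_k=k+\frac{k+1}{n},\qquad
c_k=\frac{\Gamma(\nu_k)}{(k+1)!\,\Gamma\big(\frac{k+1}n\big)}. \tag{6}
$$

By Stirling's formula, $a\,c_k^{1/k}\to a(n+1)^{1+1/n}/n=U_{\rm v}^{1+1/n}$. The series thus converges for all $U>U_{\rm v}$. By analytic continuation it represents the inverse on that whole range.

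Now put $U=E/\cos^2\theta$ with $|\theta|<\pi/2$. The solution is

$$
\begin{aligned}
\phi(\theta)&=\sum_{k\ge0}c_ka^kE^{-\nu_k}\cos^{2\nu_k}\theta,\\
z-z_0=Z(\theta)&=\sqrt{\frac2E}\,\sum_{k\ge0}\nu_kc_ka^kE^{-\nu_k}\int_0^\theta\cos^{2\nu_k}t\,dt .
\end{aligned} \tag{7}
$$

Indeed, termwise differentiation gives $d\phi/dz=-\sqrt{2E}\tan\theta$, so that $\frac12\phi'^2=U-E$. Differentiating again gives Eq. (2), at $\theta=0$ by continuity. Both series converge geometrically and uniformly in $\theta$. The maximum is $\phi_0=\phi(0)$, and the pressure on a thick plate is $P=E-U_{\rm v}=W(\phi_0)$ [4,5].

## IV. Boundary conditions and definition of $E$

Let the plates fill $z<0$ and $z>L$, with density parameters $a_1,a_2>a$. Deep inside plate $i$ the field tends to $\phi_i=(n/a_i)^{1/(n+1)}$, where its effective potential takes the minimal value $U_i=(n+1)\phi_i^{-n}$.

Continuity of $\phi'^2$ fixes the surface values $b_i$, as in [10]:

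$$
b_i=\frac{U_i-E}{a_i-a},\qquad
E\tan^2\theta_i=U(b_i)-E,\qquad
\operatorname{sgn}\theta_i=\operatorname{sgn}(b_i-\phi_i). \tag{8}
$$

The angles are real, because $U(b_i)-E=b_i^{-n}+a_ib_i-U_i\ge0$. Inside plate $i$ the field runs monotonically from $b_i$ to $\phi_i$, so the sign rule makes $\phi'$ continuous. The gap corresponds to $-\theta_1\le\theta\le\theta_2$, and $E$ is defined by

$$
L=Z(\theta_1)+Z(\theta_2). \tag{9}
$$

Let us show that every $L>0$ is attained. At $E=U_{\rm v}$ we have $\phi_i<b_i<\phi_{\rm v}$, because $U_{\rm v}<U(\phi_i)$ and $U_i<U_{\rm v}+(a_i-a)\phi_{\rm v}$. Hence, as $E\downarrow U_{\rm v}$,

$$
Z(\theta_i)\ge\int_{b_i}^{\phi_0}\frac{d\phi}{\sqrt{2W}}\to\infty .
$$

As $E$ grows, the $b_i$ decrease. For equal plates they reach $\phi_1$, where $\theta_1=\theta_2=0$. For unequal plates they reach the common value $(U_2-U_1)/(a_2-a_1)$. This value lies between $\phi_1$ and $\phi_2$, so there $\theta_1=-\theta_2$.

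In both cases the right-hand side of Eq. (9) passes continuously from $\infty$ to $0$. A solution therefore exists for every $L$ and $\beta$, and it is unique by comparison. The upper limit $\beta_{\max}$ proposed in [10] is thus absent for every $n$. For $n=1$ this can also be read off from [11].

For impenetrable plates $\theta_i=\pi/2$, and Eq. (9) becomes

$$
L=\sqrt{2\pi}\sum_{k\ge0}\frac{\Gamma(\nu_k+\frac12)}{(k+1)!\,\Gamma\big(\frac{k+1}n\big)}\;\frac{a^k}{(P+U_{\rm v})^{\nu_k+1/2}}. \tag{10}
$$

This defines $P(L)$ in Eq. (1). For $a=0$ it gives the known law [4,8]

$$
P=P_1L^{2p-2},\qquad P_1=\bigg[\frac{\sqrt{2\pi}\,\Gamma(\frac1n+\frac12)}{\Gamma(\frac1n)}\bigg]^{2-2p}.
$$

From now on all walls are impenetrable and the gap is $|z|<L/2$. We write $\bar\phi(z)$ for the solution (7), and $\chi(z)$ for its special case $a=0$, $L=1$. The function $\bar\phi+\frac a2(L^2/4-z^2)$ is a supersolution of the vacuum equation, so

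$$
0\le L^p\chi(z/L)-\bar\phi(z)\le\frac{aL^2}8,\qquad P(L)=P_1L^{2p-2}+O(1). \tag{11}
$$

## V. Chameleon field near the rim of the gap

On the scale $L$, a section through the rim is the plane domain

$$
\mathcal T=\{x>0\}\cup\{|z|<\tfrac12\}.
$$

Let $\Phi^{(R)}$ be the vacuum solution in $\mathcal T\cap(-R,R)^2$ with zero boundary values, and put $x_+=\max(x,0)$. We show that $\Phi^{(R)}$ increases to a solution $\Phi$ that vanishes on $\partial\mathcal T$, is even in $z$, is non-increasing in $|z|$, and satisfies

$$
\Phi\ge\chi\quad(|z|\le\tfrac12),\qquad \Phi-\chi\le Ce^{x}\quad(x\le0), \tag{12}
$$

$$
0\le\Phi-Ax^p\le\frac C{1+x}\quad(x\ge0), \tag{13}
$$

$$
|\nabla\Phi|\le C(1+x_+)\,G(\Phi). \tag{14}
$$

**Existence of the limit.** Consider the supersolutions

$$
S_1=\chi(z)+Me^x\cos z,\qquad S_2=A(x+x_0)^p,\qquad Ax_0^p=M/2 .
$$

Since $e^{-1}<\frac12<\cos\frac12$, for large $M$ we have $S_1<S_2$ at $x=-1$ and $S_1>S_2$ at $x=0$. Take $S_1$ for $x\le-1$, $\min(S_1,S_2)$ for $-1\le x\le0$, and $S_2$ for $x\ge0$. This is a supersolution in $\mathcal T$, and it bounds every $\Phi^{(R)}$.

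**Behaviour at the walls.** Every point of $\partial\mathcal T$ is the vertex of a quadrant lying outside $\mathcal T$. In suitable polar coordinates $(s,\vartheta)$ about that point, $\mathcal T\subset\{|\vartheta|<3\pi/4\}$. Put $\mu=1/(n+2)<\frac12$ and $H=M's^\mu\cos(\vartheta/2)$. For large $M'$ and $s\le1$,

$$
-\Delta H=M'\big(\tfrac14-\mu^2\big)s^{\mu-2}\cos\tfrac\vartheta2\ \ge\ G(H),
$$

since $G(H)\le CM'^{-n-1}s^{\mu-1}$. Also $H\ge\Phi^{(R)}$ on $s=1$. Therefore $\Phi\le M'd^\mu$ at distance $d\le1$ from $\partial\mathcal T$.

**Monotonicity.** For $\lambda>0$, reflection in $z=\lambda$ maps the part of the truncated domain above that line into the domain. Comparison gives $\Phi^{(R)}(x,z)\le\Phi^{(R)}(x,2\lambda-z)$ for $z>\lambda$. Evenness follows from uniqueness.

**Equations (12) and (13).** The lower bounds follow by comparison in the strip and in the half-plane. The upper bound in Eq. (12) is $\Phi\le S_1$.

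In $x>0$ the function $\Phi-Ax^p$ is subharmonic and at most $S_2-Ax^p\le M/2$. It vanishes on $x=0$ outside the mouth of the gap. It is therefore at most $M/2\pi$ times the angle subtended by the mouth, which gives Eq. (13).

**Equation (14).** Apply Eq. (5) in a disc of radius $d/2$, where $G(\Phi)\le Cd^{p-2}$ by Eq. (3). For $d\le1$ we get $|\nabla\Phi|\le Cd^{\mu-1}$, while $G(\Phi)\ge cd^{-\mu(n+1)}=cd^{\mu-1}$. For $d\ge1$ the distance is comparable to $x$, and we get $|\nabla\Phi|\le Cx^{p-1}$ and $G(\Phi)\ge cx^{p-2}$. Both cases give Eq. (14).

We can now define $\gamma_n$. Let

$$
j(x)=\tfrac12\,\partial_x\Phi(x,0)^2+\Phi(x,0)^{-n},\qquad \sigma=2A^{-n},\qquad
N(x)=\begin{cases}x^{2p-1}/(2p-1),&n\ne2,\\ \ln x,&n=2.\end{cases}
$$

Equations (5), (12) and (13) give $j=P_1+O(e^x)$ as $x\to-\infty$, and $j=\sigma x^{2p-2}+O(x^{p-3})$ as $x\to+\infty$. Hence there is a number $\gamma_n$, depending only on $n$, such that

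$$
\int_{-\infty}^{X}\big(j-P_1\mathbf 1_{x<0}\big)\,dx=\sigma N(X)+\gamma_n+O(X^{p-2}),\qquad X\to\infty. \tag{15}
$$

## VI. Chameleon field, confined between two finite plates

Let $D$ be a bounded plane domain with smooth boundary. From now on $x$ is the signed horizontal distance to $\partial D$, negative in $D$.

We first describe the *closed* apparatus, in which the gap is filled with plate material. Its gas region $\Omega_c\subset\mathbb R^3$ is a Lipschitz domain. It is either bounded (a chamber, with $a\ge0$) or the exterior of a compact set (with $a>0$). We assume that for some $h>0$ it coincides with $\{x>0\}$ inside $\{x<h,\ |z|<h\}$. Elsewhere the plates, the chamber and any other bodies may have any shape.

Cutting out the gap gives the gas region

$$
\Omega_L=\Omega_c\cup\{x\le0,\ |z|<L/2\}.
$$

Let $\phi_c$ and $\phi$ be the fields in $\Omega_c$ and $\Omega_L$. We estimate $\phi$ in three overlapping regions, following the usual division in matched asymptotics [17].

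### A. Inside the gap

For every $L$, at depth $d=-x>0$ from the rim,

$$
|\phi-\bar\phi(z)|\le\frac{2\phi_*}{I_0(2d/L)}, \tag{16}
$$

where $I_0$ is the modified Bessel function.

To see this, take the vertical cylinder of radius $d$ about the point, with radial coordinate $s$. In it $|\phi-\bar\phi|$ is subharmonic, is at most $\phi_*$, and vanishes on the plates. It is thus bounded by the harmonic function

$$
\phi_*\,\frac{\cos(2z/L)}{\cos1}\,\frac{I_0(2s/L)}{I_0(2d/L)}.
$$

Setting $s=0$ and using $\cos1>\frac12$ gives Eq. (16).

### B. At the rim

Put $\Phi_L=L^p\Phi(x/L,z/L)$. We show that, after decreasing $h$ once and for all, for small $L$

$$
|\phi-\Phi_L|\le C(L+x_++z^2), \tag{17}
$$

$$
|\phi_c-Ax^p|\le C(x+z^2). \tag{18}
$$

These bounds hold in the parts of $\Omega_L$ and $\Omega_c$, respectively, where $|x|<h$ and $|z|<h$.

On functions of $(x,z)$ the Laplacian is $\partial_x^2+\partial_z^2+\kappa\,\partial_x$, where the curvature term satisfies $|\kappa|\le\kappa_0$. Introduce the local length

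$$
\ell(x)=L+\tfrac12\big(x+\sqrt{x^2+L^2}\big).
$$

It satisfies $L+x_+\le\ell\le\frac32L+x_+$, $0<\ell'<1$ and $0<\ell''\le CL^2\ell^{-3}$. Moreover $\ell'\ge\frac12$ for $x\ge0$.

Let $g=G(\Phi_L)$. Equations (12)–(14) give

$$
\Phi_L\le C\ell^p,\qquad g\ge c\,\ell^{p-2},\qquad
|\nabla\Phi_L|\le C\ell g\le C'(Lg+\ell^{p-1}). \tag{19}
$$

The last step uses $g\le C\ell^{p-2}$ for $x\ge L$. For small $h$ it follows that

$$
-\Delta\Phi_L=g-\kappa\,\partial_x\Phi_L\ge g/2 .
$$

The difference $\delta=\phi-\Phi_L$ obeys

$$
-\Delta\delta=G(\phi)-G(\Phi_L)-a+\kappa\,\partial_x\Phi_L. \tag{20}
$$

Since $G$ decreases, wherever $\delta\ne0$ we have

$$
-\Delta|\delta|\le C(Lg+\ell^{p-1}). \tag{21}
$$

We dominate this source by the barrier

$$
B=M_1L^{1-p}\Phi_L+\ell-\ell^{1+p}+z^2 .
$$

Take $h$ so small that $(1+p)\ell^p\le\frac12$. Then

$$
-\Delta B\ge\tfrac12M_1L^{1-p}g+p\,\ell^{p-1}\ell'^2-CL^2\ell^{-3}-\kappa_0-2 .
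$$

By Eq. (19), $L^{1-p}g\ge cL^2\ell^{-3}$ everywhere, and $L^{1-p}g\ge c\,\ell^{p-1}$ for $x\le0$. For $x\ge0$ the second term is at least $\frac p4\ell^{p-1}$. We choose $M_1$ large, and then $h$ so small that $\frac p8\ell^{p-1}\ge\kappa_0+2$. This gives

$$
-\Delta B\ge L^{1-p}g+\tfrac p8\,\ell^{p-1}. \tag{22}
$$

The boundary of the region has three parts.

- On the walls, $\delta=0$.
- On $x=h$ and on $|z|=h$, we have $|\delta|\le C$ and $B\ge c$.
- On $x=-h$, Eqs. (11), (12) and (16) give $|\delta|\le CL$, while $B\ge L/2$.

The maximum principle, with Eqs. (21) and (22), now yields $|\delta|\le CB$. Since $L^{1-p}\Phi_L\le C\ell$, this proves Eq. (17).

For Eq. (18), we have $-\Delta|\phi_c-Ax^p|\le Cx^{p-1}$ wherever the difference is non-zero. The barrier $B_c=x-x^{1+p}+z^2$ satisfies $-\Delta B_c\ge\frac p2x^{p-1}$, and the same argument applies.

### C. Outside the gap

Let $\Gamma=\{x=0,\ |z|\le L/2\}$ be the mouth of the gap. On any fixed bounded part of $\Omega_c$,

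$$
0\le\phi-\phi_c\le\frac{CL^{1+p}}{\operatorname{dist}(X,\Gamma)}. \tag{23}
$$

Indeed, the difference is non-negative and subharmonic. It vanishes on $\partial\Omega_c\setminus\Gamma$ and at infinity, and on $\Gamma$ it is at most $CL^p$ by Eq. (17). It is therefore at most $CL^p$ times the harmonic measure of $\Gamma$.

Each $Q\in\Gamma$ is touched by a ball of fixed radius lying outside $\Omega_c$. The Green function of $\Omega_c$ is bounded by that of the exterior of this ball, and both vanish at $Q$. The Poisson kernel of $\Omega_c$ at $Q$ is thus at most $C|X-Q|^{-2}$. Integrating over $\Gamma$ bounds the harmonic measure by $CL/\operatorname{dist}(X,\Gamma)$, which proves Eq. (23).

## VII. Chameleon-induced force between two finite plates

The stress tensor

$$
T_{ij}=\partial_i\phi\,\partial_j\phi-\delta_{ij}\big(\tfrac12|\nabla\phi|^2+W(\phi)\big)
$$

is divergence-free in the gas. As in [8], we obtain the force from its flux. The downward force on the upper plate is

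$$
F=\oint_\Sigma T_{zj}\,n_j\,dS,
$$

where $\Sigma$ encloses that plate and no other body. We assume that the upper plate touches no other body. We take a fixed surface $\Sigma$ consisting of the flat piece $\{z=0,\ x<h/2\}$ and a compact piece lying in $\Omega_c$. On the flat piece the integrand is

$$
e[\phi]=\tfrac12|\nabla_\parallel\phi|^2-\tfrac12(\partial_z\phi)^2+W(\phi). \tag{24}
$$

We first define $F_0$. Equations (3), (5) and (18), applied in balls of radius $x/2$, give $|\nabla(\phi_c-Ax^p)|\le C$ on $z=0$. Hence $e[\phi_c]=\sigma x^{2p-2}+O(x^{p-1})$. The curve $x=\text{const}$ has length $|\partial D|+O(x)$.

Let $F_c(r)$ be the flux of $T_{zj}[\phi_c]$ through $\Sigma$ with the part $\{z=0,\ x<r\}$ removed. By the preceding estimates there is a constant $F_0$ such that

$$
F_c(r)=F_0-\sigma|\partial D|\,N(r)+O(r^p),\qquad r\to0. \tag{25}
$$

For $n<2$ it is simply the convergent flux $F_c(0)$.

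To prove Eq. (1) we cut the flat piece at $x=-r'$ and at $x=r$, where

$$
r'=5L\ln(1/L),\qquad r=L^{(1+p)/2}.
$$

This choice gives $L^{1+p}r^{p-2}=r^p$.

**The region $x<-r'$.** On balls of radius $L/4$ about points of the midplane, Eq. (16) gives $|\phi-\bar\phi|\le CL^5$. By Eqs. (3) and (5), $e[\phi]=P(L)+O(L^3)$.

**The region $-r'<x<r$.** About each point of the midplane there is a ball of radius $c\ell$ whose distance from the walls is at least $c\ell$. On this ball both $\phi$ and $\Phi_L$ are at least $c\ell^p$. Equations (17), (19) and (20) then give

$$
|\delta|\le C\ell,\qquad|\Delta\delta|\le C/\ell,\qquad|\nabla\Phi_L|\le C\ell^{p-1}.
$$

By Eq. (5), $|\nabla\delta|\le C$ at the centre. Together with Eq. (11) this yields

$$
e[\phi]-P(L)\mathbf 1_{x<0}=L^{2p-2}\big(j(x/L)-P_1\mathbf 1_{x<0}\big)+O(\ell^{p-1}).
$$

The first term on the right, multiplied by the $O(x)$ variation of the curve length, is also $O(\ell^{p-1})$. The total error is of order

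$$
\int_{-r'}^r\ell^{p-1}dx=O\big(L^p\ln(1/L)+r^p\big)=O(r^p).
$$

Extending the main integral to $x=-\infty$ costs $O(L^4)$. By Eq. (15), this region contributes $P(L)$ times the area of its part in $D$, plus

$$
|\partial D|\,L^{2p-1}\big(\gamma_n+\sigma N(r/L)\big)+O\big(r^p+L^{1+p}r^{p-2}\big). \tag{26}
$$

**The rest of $\Sigma$.** For $r<x<h/2$, Eqs. (3), (5) and (23) give

$$
|\nabla(\phi-\phi_c)|\le CL^{1+p}x^{-2}\le C .
$$

Hence $e[\phi]-e[\phi_c]=O(L^{1+p}x^{p-3})$. On the compact piece the two stress tensors differ by $O(L^{1+p})$. The contribution is therefore

$$
F_c(r)+O\big(L^{1+p}r^{p-2}\big). \tag{27}
$$

We now add the three contributions and insert Eq. (25). The quantity $L^{2p-1}N(r/L)-N(r)$ vanishes for $n\ne2$. For $n=2$ it equals $\ln(1/L)$, and $\sigma=1/\sqrt2$. Finally,

$$
2p-1=\frac{2-n}{2+n},\qquad r^p=L^{(n+4)/(n+2)^2}.
$$

This proves Eq. (1). The exponent of the remainder is positive and exceeds $2p-1$ by $\frac12(1-p)(2-p)$. The remainder is thus of higher order than every term retained, for all $n>0$.

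## VIII. Finite-size corrections and parameters of the experimental setup

Dividing Eq. (1) by $P(L)|D|$ gives

$$
\frac{F}{P|D|}-1=\frac1{P_1|D|}\times
\begin{cases}
\big(F_0+o(1)\big)\,L^{2n/(n+2)},&n<2,\\[2pt]
\big(|\partial D|/\sqrt2+o(1)\big)\,L\ln(1/L),&n=2,\\[2pt]
\big(\gamma_n|\partial D|+o(1)\big)\,L,&n>2.
\end{cases} \tag{28}
$$

We now show that for $n<2$ both correction terms in Eq. (1) do occur.

### A. The perimeter term

Let $u(x)=\Phi(x,0)$ and $w=\max(\chi(0),Ax_+^p)$. By Eqs. (12) and (13), $w\le u$. Since $\Phi$ is maximal in $z$ at $z=0$, we have $u''+G(u)\ge0$. Convexity then gives

$$
\tfrac12w'^2+w^{-n}\ \ge\ j+\big(u'(w-u)\big)'+\big(u''+G(u)\big)(u-w)\ \ge\ j+\big(u'(w-u)\big)' .
$$

The product $u'(w-u)$ vanishes at both infinities.

Define $x_1$ by $Ax_1^p=\chi(0)$, so that $\sigma x_1^{2p-2}=2P_1$. The left-hand side equals $P_1$ for $x<x_1$ and $\sigma x^{2p-2}$ for $x>x_1$. Integrating and using Eq. (15), we find for $n<2$

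$$
\gamma_n\le P_1x_1-\sigma N(x_1)=-\frac{3n+2}{2-n}\,P_1x_1<0. \tag{29}
$$

For $n=1$ we have $P_1=(\pi/\sqrt2)^{2/3}$ and $x_1=2/(3\pi)$, so $\gamma_1<-1.8$.

### B. The exterior term

Suppose that the plates are alone in an unbounded gas, lie on opposite sides of $z=0$, and are mirror images of each other. By Eqs. (4) and (5) we may deform $\Sigma$ into the whole midplane, where $\partial_z\phi=0$. Then

$$
F=\int_{z=0}\big(\tfrac12|\nabla\phi|^2+W(\phi)\big)\,dS. \tag{30}
$$

For $n<2$, $F_0$ is the same integral for $\phi_c$ over $x>0$.

Let $D$ be convex. Along each outward normal ray $\phi_c$ runs from $0$ to $\phi_{\rm v}$, the Jacobian is at least one, and the integrand is at least $\sqrt{2W}\,|\partial_x\phi_c|$. Therefore

$$
F_0\ge\tau\,|\partial D|>0,\qquad\tau=\int_0^{\phi_{\rm v}}\sqrt{2W}\,d\phi. \tag{31}
$$

The exterior field pulls the plates together like a film of surface tension $\tau$. For $n=1$, with $\Lambda$ restored, $\tau=\frac43\sqrt{2\Lambda^5\phi_{\rm v}}$.

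The constant $\tau$ cannot be improved. Let the closed apparatus be a right cylinder over $D$, and dilate it indefinitely at fixed $a$. Equation (18) holds with uniform constants and can be centred at any fixed height. Together with Eqs. (4) and (5), it bounds $e[\phi_c]$ by $Cx^{2p-2}$ near the wall and by $Ce^{-mx}$ away from it.

Every local limit of $\phi_c$ at the rim is a bounded solution in a half-space that vanishes on the wall. By comparison it is the one-wall profile $\frac12\phi'^2=W$, for which $\int e\,dx=\tau$. Dominated convergence gives $F_0/|\partial D|\to\tau$.

### C. A bound at finite separation

In the symmetric setting of Eq. (30), let $D$ be a disc of radius $R$, with $n$ and $L$ arbitrary. Choose $0<R'<R$ such that

$$
\phi_+=\phi_0+\frac{2\phi_{\rm v}}{I_0\big(2(R-R')/L\big)}<\phi_{\rm v}.
$$

Within radius $R'$, Eq. (16) gives $\phi\le\phi_+$, so $W(\phi)\ge W(\phi_+)$. Outside that radius we use $W\ge\frac12m^2(\phi_{\rm v}-\phi)^2$. The resulting quadratic integral is minimal when $\phi_{\rm v}-\phi$ is proportional to the Bessel function $K_0(ms)$ and equals $\phi_{\rm v}-\phi_+$ at $s=R'$. Hence

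$$
F\ \ge\ \pi R'^2\,W(\phi_+)+\pi(\phi_{\rm v}-\phi_+)^2\,\frac{mR'K_1(mR')}{K_0(mR')}. \tag{32}
$$

As an illustration we take parameters from [10]: $n=1$, $\Lambda=2.24\times10^{-3}\,$eV, $\rho=5.123\times10^8\,\mathrm{eV}^4$ and $L=30.1\,\mu$m. We choose $R=5\,$mm and $R'=R-7L$. Equation (10) gives $\phi_0\simeq6.4\times10^{-4}\,$eV and $P|D|\simeq0.18\,\mathrm{eV}^2$ for each coupling below.

| $\beta$ | $\phi_{\rm v}$ (eV) | $1/m$ | Last term of Eq. (32) (eV²) | Force divided by planar prediction |
|---|---|---|---|---|
| $10^7$ | 0.164 | 3.9 cm | 0.037 | $>1.1$ |
| $10^6$ | 0.518 | 22 cm | 0.21 | $>2$ |
| $10^4$ | 5.18 | 6.9 m | 11 | $>60$ |

The planar formula can thus fail badly even at $L/R=0.006$. These values refer to plates in an unbounded gas. If there are walls within a few Compton wavelengths $1/m$, Eq. (1) still holds, but $F_0$ must be found for that chamber.

## IX. Conclusion

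We have solved the two-plate problem in a gas for every index $n>0$, in Eqs. (7)–(10), and determined how far this solution applies to finite plates. The field itself is exponentially close to the planar profile inside the gap. For neutron states localized at least a distance $d$ from the rim, Eq. (16) bounds the error in a first-order transition frequency by $4\beta m_N\phi_*/[M_{\rm Pl}I_0(2d/L)]$, where $m_N$ is the neutron mass. This justifies the planar profile for qBounce mirrors.

The force is more sensitive to the finite size. For $n=1$ it is

$$
F=P(L)|D|+F_0+\gamma_1|\partial D|L^{1/3}+O(L^{5/9}),
$$

and the leading correction comes from outside the gap. For isolated symmetric plates, Eq. (31) shows that $F_0$ grows without bound as $\rho\to0$. It therefore does not in general cancel in the density-modulation measurement proposed in [3,5].

Our three-dimensional results assume a classical field, a homogeneous gas, and impenetrable plates with aligned faces and flush side walls. The coefficients $\gamma_n$ and $F_0$ are defined by Eqs. (15) and (25). We have bounded them for $n<2$, but have not evaluated them in closed form, and we have not computed the constant in the remainder of Eq. (1). The bounds (16) and (32) are fully explicit.

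Finally we mention the two closest works. The solutions of Briddon and Pitschmann [11] cover layered plates, which we do not treat, but are restricted to $n=1$ and planar symmetry. The exponent $(2-n)/(2+n)$ and the logarithm at $n=2$ also appear in the proximity approximation for a sphere and a plate, as given by Brax, Davis and Elder [8]. There they come from integrating the planar pressure over a curved gap. For flat plates that approximation gives only $P(L)|D|$, and the other terms of Eq. (1) require the field at and beyond the rim.

## References

[1] J. Khoury and A. Weltman, Phys. Rev. Lett. **93**, 171104 (2004); Phys. Rev. D **69**, 044026 (2004).

[2] T. Jenke et al., Phys. Rev. Lett. **112**, 151105 (2014).

[3] A. Almasi, Ph. Brax, D. Iannuzzi, and R. I. P. Sedmik, Phys. Rev. D **91**, 102002 (2015).

[4] Ph. Brax, C. van de Bruck, A.-C. Davis, D. F. Mota, and D. J. Shaw, *Detecting chameleons through Casimir force measurements*, arXiv:0709.2075.

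[5] Ph. Brax, C. van de Bruck, A.-C. Davis, D. J. Shaw, and D. Iannuzzi, Phys. Rev. Lett. **104**, 241101 (2010).

[6] Ph. Brax and G. Pignol, Phys. Rev. Lett. **107**, 111301 (2011).

[7] A. N. Ivanov, R. Höllwieser, T. Jenke, M. Wellenzohn, and H. Abele, Phys. Rev. D **87**, 105013 (2013).

[8] Ph. Brax, A.-C. Davis, and B. Elder, *Casimir tests of scalar-tensor theories*, arXiv:2211.07840.

[9] C. Burrage, E. J. Copeland, and J. A. Stevenson, arXiv:1604.00342.

[10] A. N. Ivanov, G. Cronenberg, R. Höllwieser, T. Jenke, M. Pitschmann, M. Wellenzohn, and H. Abele, arXiv:1606.06867.

[11] C. Briddon and M. Pitschmann, *Exact analytic solutions for the n = 1 chameleon field in planar systems with an arbitrary number of uniform layers*, arXiv:2611.30712.

[12] A. Upadhye, *Dark energy fifth forces in torsion pendulum experiments*, arXiv:1209.0211.

[13] B. Elder et al., *Chameleon dark energy and atom interferometry*, arXiv:1603.06587.

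[14] M. G. Crandall, P. H. Rabinowitz, and L. Tartar, Commun. Partial Differ. Equ. **2**, 193 (1977).

[15] Y. Guo, C. Li, and C. Zhang, *Boundary regularity theory of the singular Lane–Emden–Fowler equation in a Lipschitz domain*, arXiv:2503.16095.

[16] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Chapters 2–4.

[17] A. M. Il'in, *Matching of Asymptotic Expansions of Solutions of Boundary Value Problems* (American Mathematical Society, 1992).
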